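\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that positive dimension yields Wadge antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlicht proved that every metric space of positive dimension contains an uncountable family of Borel sets none of which is continuously reducible to another. We give a one-page proof from first principles. Membership in our sets is decided by the parity of the integer part of a zigzag function, and a reduction between two of them would yield a forbidden clopen set that is defined by two inequalities.

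The argument produces continuum many locally closed sets and applies to all completely regular spaces of positive dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Wadge quasi-order} compares subsets of a topological space by means of continuous preimages. On the Borel subsets of a zero-dimensional Polish space, it is well-founded and its antichains have at most two elements, by results of Wadge, Martin and Monk (see e.g.\ \cite[Section 21.E]{Kec95}). This note concerns the failure of this picture in all metric spaces that are not zero-dimensional. The relevant notions are as follows.

\begin{definition}
Let $A$ and $B$ be subsets of a topological space $X$. We call $A$ \emph{reducible} to $B$ if there is a continuous $F\colon X\to X$ such that $A=F^{-1}[B]$. The two sets are \emph{incomparable} if neither is reducible to the other.
\end{definition}

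\begin{definition}
A topological space $X$ has \emph{positive dimension} if there are an open set $U$ and a point $\alpha\in U$ such that no clopen subset $V$ of $X$ satisfies $\alpha\in V\subseteq U$.
\end{definition}

For the real line, Hertling \cite{Her96} showed that the Wadge quasi-order is ill-founded, and Ikegami, Schlicht and Tanaka \cite{IST19} embedded inclusion modulo finite sets into it. A general space of positive dimension is harder to handle, since it may be totally disconnected, so that the intermediate value theorem is not available. The general case was settled by Schlicht \cite[Theorem 1.5]{Sch18}. We give a new proof of his result, which is completed in Theorem \ref{main again} below. A set is called \emph{locally closed} if it is the intersection of an open and a closed set; such sets are Borel.

\begin{theorem}[Schlicht]\label{main}
Every metric space of positive dimension has $2^{\aleph_0}$ many pairwise incomparable locally closed subsets. In particular, it has uncountably many pairwise incomparable Borel subsets.
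\end{theorem}

Two ideas are taken from \cite{Sch18}. The sets are unions of concentric annuli around a point $\alpha$ as above, with information stored in the choice of the boundary spheres that are included, and a reduction is refuted by finding a small clopen neighborhood of $\alpha$. In \cite{Sch18}, this neighborhood is obtained from an analysis of unfoldings of colored graphs, which takes up most of that paper. The new step is to describe the annuli by a continuous real-valued height function. A reduction then forces a difference of two heights to omit the odd integers, and the clopen set can be written down directly.

The comparison of heights is in the spirit of the mountain climbing problem (see e.g.\ \cite{GPY89}). The use of larger and larger oscillations to obtain incomparable objects has a classical precedent in Waraszkiewicz's spirals (see \cite{War32, PV12}). No results from these papers, or from \cite{Sch18}, are used in the proof.

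Schlicht asked in \cite[Section 6]{Sch18} whether his theorem extends to regular spaces. Our proof gives the following partial answer, which is Theorem \ref{completely regular again} below.

\begin{theorem}\label{completely regular}
Theorem \ref{main} remains true with completely regular spaces in place of metric spaces.
\end{theorem}

Section \ref{section: sets} contains the entire proof of Theorem \ref{main}. In Section \ref{section: remarks}, we note how Theorem \ref{completely regular} follows and compare the argument with the original one. Section \ref{section: questions} records two questions that it does not settle.

\section{Incomparable Borel sets}\label{section: sets}

Let $(X,d)$ be a metric space of positive dimension, as witnessed by $\alpha$ and $U$. Choose $r>0$ such that $U$ contains the open ball of radius $r$ around $\alpha$, and let $\rho(x)=d(\alpha,x)/r$. All that we will use is that $\rho\colon X\to[0,\infty)$ is continuous, $\rho(\alpha)=0$, and
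\begin{equation}\label{no clopen}
\text{no clopen subset $V$ of $X$ satisfies }\alpha\in V\subseteq\{x\in X\mid \rho(x)<1\}. \tag{$*$}
\end{equation}
Let $r_n=1-2^{-n}$ for $n\geq 0$. We write $\lfloor s\rfloor$ for the largest integer less than or equal to $s$.

\begin{definition}\label{definition: sets}
Suppose that $a\subseteq\NN$.
\begin{enumerate}
\item[(a)] The \emph{height function} $h_a\colon[0,1)\to\RR$ is the continuous function that is affine on each interval $[r_n,r_{n+1}]$ and has the values $h_a(0)=0$ and, for $n\geq1$,
\[
h_a(r_n)=
\begin{cases}
\phantom{-}2^n & \text{if } n\in a,\\
-2^n & \text{if } n\notin a.
\end{cases}
\]
\item[(b)] $D_a=\{x\in X\mid \rho(x)<1 \text{ and } \lfloor h_a(\rho(x))\rfloor \text{ is even}\}$.
\end{enumerate}
\end{definition}

Note that $\alpha\in D_a$. Moreover, $D_a$ is locally closed, since it is the preimage of the locally closed set $\bigcup_{j\in\ZZ}[2j,2j+1)$ under the continuous function $h_a\circ\rho$, whose domain is open in $X$.

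The first lemma says that if $n\in a\setminus b$, then two climbers on the graphs of $h_a$ and $h_b$ are far apart in height at the moment when the first of them reaches $r_n$.

\begin{lemma}\label{gap}
Suppose that $n\geq 1$ and $n\in a\setminus b$. If $s,t\geq0$ and $\max\{s,t\}=r_n$, then
\[h_a(s)-h_b(t)\geq 2^{n-1}.\]
\end{lemma}

\begin{proof}
The inequalities $h_a\geq-2^{n-1}$ and $h_b\leq 2^{n-1}$ hold at $r_0,\dots,r_n$ and therefore on $[0,r_n]$. In addition, $h_a(s)=2^n$ if $s=r_n$, and $h_b(t)=-2^n$ if $t=r_n$. In both cases, the difference is at least $2^n-2^{n-1}$.
\end{proof}

\begin{lemma}\label{no reduction}
If $a\setminus b$ is infinite, then $D_a$ is not reducible to $D_b$.
\end{lemma}

\begin{proof}
Suppose that $F\colon X\to X$ is continuous and $D_a=F^{-1}[D_b]$. Let
\[m(x)=\max\{\rho(x),\rho(F(x))\}\quad\text{and}\quad Y=\{x\in X\mid m(x)<1\}.\]
Then $Y$ is open, and $\alpha\in Y$ because $\alpha\in D_a$ and hence $F(\alpha)\in D_b$. Define a continuous function $g\colon Y\to\RR$ by
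\[g(x)=h_a(\rho(x))-h_b(\rho(F(x))).\]
For $x\in Y$, the integer parts of the two terms on the right have the same parity, since $x\in D_a$ if and only if $F(x)\in D_b$. So \emph{no value of $g$ is an odd integer}.

Fix an odd integer $k>g(\alpha)$, and then some $n\in a\setminus b$ so large that $r_n>m(\alpha)$ and $2^{n-1}>k$. Let
\begin{align*}
V&=\{x\in Y\mid m(x)<r_n \text{ and } g(x)<k\},\\
W&=\{x\in Y\mid m(x)\leq r_n \text{ and } g(x)\leq k\}.
\end{align*}
The set $V$ is open in $X$ and contains $\alpha$. The set $W$ is closed in $X$, since $\{x\in X\mid m(x)\leq r_n\}$ is a closed subset of $X$ on which $g$ is defined and continuous.

If $x\in W$, then $g(x)\neq k$ because $k$ is odd. Also $m(x)\neq r_n$, since otherwise $g(x)\geq 2^{n-1}>k$ by Lemma \ref{gap}. Thus $V=W$ is clopen. As $\alpha\in V$ and $\rho<1$ on $V$, this contradicts \eqref{no clopen}.
\end{proof}

It only remains to apply this to a standard almost disjoint family.

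\begin{theorem}\label{main again}
Every metric space of positive dimension has $2^{\aleph_0}$ many pairwise incomparable locally closed subsets.
\end{theorem}

\begin{proof}
For $\lambda\in[1,2)$, let $a_\lambda=\{\lfloor 2^j\lambda\rfloor\mid j\geq0\}$. The only element of $a_\lambda$ in $[2^j,2^{j+1})$ is $\lfloor 2^j\lambda\rfloor$. If $\lambda\neq\mu$, then $\lfloor 2^j\lambda\rfloor\neq\lfloor 2^j\mu\rfloor$ for all large $j$, so both $a_\lambda\setminus a_\mu$ and $a_\mu\setminus a_\lambda$ are infinite. By Lemma \ref{no reduction}, the sets $D_{a_\lambda}$ for $\lambda\in[1,2)$ are pairwise incomparable, and in particular distinct.
\end{proof}

\section{Further remarks}\label{section: remarks}

The metric was needed only to find $\rho$, so the same proof gives a more general result.

\begin{theorem}\label{completely regular again}
Every completely regular space of positive dimension has $2^{\aleph_0}$ many pairwise incomparable locally closed subsets.
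\end{theorem}

\begin{proof}
Let $\alpha$ and $U$ witness that $X$ has positive dimension. By complete regularity, there is a continuous $\rho\colon X\to[0,1]$ with $\rho(\alpha)=0$ and $\rho(x)=1$ for all $x\notin U$. Then \eqref{no clopen} holds, and Section \ref{section: sets} applies without change.
\end{proof}

The next two remarks explain what has become of the two technical parts of \cite{Sch18}.

\begin{remark}
The height functions are continuous counterparts of the alternating sums in \cite[Lemma 3.3]{Sch18}. In \cite[Section 3.2]{Sch18}, the points that are compatible with suitable unfoldings are shown to form an open and relatively closed set, by cases on the positions of $x$ and $F(x)$ relative to the boundary spheres. Here this is replaced by the observation that $g$ omits the odd integers, which rests on the fact that translation by an odd integer maps $\bigcup_{j\in\ZZ}[2j,2j+1)$ onto its complement.
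\end{remark}

\begin{remark}
In \cite[Section 3.1]{Sch18}, a whole tail of the sequence of block lengths is recovered from the unfoldings. We do not need to recover anything. Since the heights double at each step, one sufficiently late disagreement between $a$ and $b$ outweighs both the earlier heights and the initial offset $g(\alpha)$.
\end{remark}

\section{Questions}\label{section: questions}

Our proof depends on a real-valued function that separates $\alpha$ from the complement of $U$, and a regular space need not have one. This leaves the following case of Schlicht's question.

\begin{question}
Suppose that $X$ is regular, but not completely regular. Must $X$ have uncountably many pairwise incomparable Borel subsets?
\end{question}

For locally compact metric spaces of positive dimension, \cite[Theorem 1.8]{Sch18} provides a definable antichain of arbitrary subsets that is indexed by all sets of reals. We have not treated that separate result here. It is asked in \cite[Section 6]{Sch18} whether it holds for Polish spaces, which suggests the following.

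\begin{question}
Can height functions be used to define such an antichain in every Polish space of positive dimension?
\end{question}

\end{document}
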